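\documentclass[english]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\A}{\widetilde{\mathbb{A}}}
\newcommand{\D}{\widetilde{\mathbb{D}}}
\newcommand{\E}{\widetilde{\mathbb{E}}}
\newcommand{\Qt}{\widetilde{Q}}
\newcommand{\dimz}{\underline{\dim}\,}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}

\begin{document}
\title{Tree modules for quivers with at most five vertices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $k$ be an algebraically closed field of characteristic zero and $Q$ a quiver without
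oriented cycles. Using Schofield induction, Ringel showed that exceptional $kQ$-modules are
tree modules. He asked whether every positive root is the dimension vector of an
indecomposable tree module, and of more than one when the root is imaginary. We prove that
this is so for all quivers with at most five vertices, and for all quivers having no full
subquiver of type $\mathbb A_4$ or $\mathbb D_4$. When $Q$ has no full subquiver of type
$\D_m$ or $\E_m$, we prove it for all large multiples of every imaginary root. The proofs
use a substitute for Schofield sequences which applies to modules with self extensions, and
a construction of real roots of the universal covering from weights of Dynkin diagrams.
\end{abstract}

\section{Introduction}

Let $k$ be an algebraically closed field of characteristic zero and let $Q$ be a finite
quiver without oriented cycles. Choose a basis in each space $M_i$ of a $kQ$-module $M$. The
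\emph{coefficient quiver} has the basis vectors as vertices, and one arrow for each nonzero
entry of the matrices of $M$. We call $M$ a \emph{tree module} if the coefficient quiver is
a tree for some choice of bases. The nonzero entries can then all be scaled to $1$.

A non-simple exceptional module $Z$ is the middle term of a \emph{Schofield sequence}
$0\to uX\to Z\to vY\to0$ with $X,Y$ exceptional. For Euclidean quivers these sequences were
determined by Sz\'ant\'o and Sz\"oll\H{o}si \cite{SS}. A main application of Schofield
sequences is Ringel's theorem that exceptional modules are tree modules \cite{R1}. Ringel
went on to ask whether all positive roots have the following property (see the introduction
of \cite{W2}).

\begin{defn}
A positive root $\alpha$ has the \emph{tree property} if there is an indecomposable tree
module of dimension vector $\alpha$ and, in case $\alpha$ is imaginary, there are at least
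two non-isomorphic ones.
\end{defn}

For quivers with two vertices the answer is positive, by Weist \cite{W1} and Ringel
\cite{R2}. For arbitrary quivers Weist \cite{W2} treated imaginary Schur roots and isotropic
roots, and further constructions are given in \cite{FW1,FW2,KW}. Wiedemann obtained the real
roots of a family of quivers with three vertices by universal extensions \cite{Wi1}, and
showed that this method does not reach all real roots in general \cite{Wi2}. The difficulty
lies in the non-Schur roots, whose general representation is decomposable. We know of no
wild quiver with more than two vertices for which the literature covers all roots. Our
results are the following.

\begin{thm}\label{thm:main}
Every positive root of $Q$ has the tree property in each of these cases:
\begin{enumerate}
\item[i)] $Q$ has at most five vertices;
\item[ii)] $Q$ has no full subquiver of type $\mathbb A_4$ or $\mathbb D_4$.
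\end{enumerate}
\end{thm}

\begin{thm}\label{thm:multiples}
Suppose that $Q$ has no full subquiver of type $\D_m$ or $\E_m$, and let $\alpha$ be a
positive imaginary root. Then for all large $r$, every root in the Weyl group orbit of
$r\alpha$ has the tree property.
\end{thm}

The proofs have two parts. In Section \ref{sec:sequence} we attach to any module a canonical
short exact sequence with rigid first term. It takes over the role of a Schofield sequence
and yields tree bases for the indecomposables of all real roots, Schur or not. In Section
\ref{sec:lifts} we show that the imaginary roots in question are images of \emph{real} roots
of the universal covering. For two vertices, thin roots of the covering and their
reflections suffice \cite{R2}. This fails already for three vertices, and we correct thin
roots by means of weights of Dynkin subquivers.

We do not settle Ringel's question in general. If $Q$ is a tree, it is its own universal
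covering and our method gives nothing for imaginary roots. Wild trees first appear with six
vertices, which explains the bound in Theorem \ref{thm:main}.

\section{Roots, coverings and weights}

For the facts on roots used below we refer to \cite{Kac,KacBook}. Write $Q=(Q_0,Q_1)$ and
let $t(a),h(a)$ be the tail and the head of an arrow $a$. We use the Euler form
$\langle x,y\rangle=\sum_ix_iy_i-\sum_ax_{t(a)}y_{h(a)}$, its symmetrization
$(x,y)=\langle x,y\rangle+\langle y,x\rangle$, and the norm $|x|=\sum_i|x_i|$. The Weyl
group $W$ is generated by the reflections $s_ix=x-(x,e_i)e_i$ in the simple roots $e_i$.

By Kac's theorem the dimension vectors of the indecomposable modules are the positive roots.
The \emph{real} roots are the conjugates of the $e_i$, and a positive real root carries a
unique indecomposable. The positive \emph{imaginary} roots are the conjugates of the
\emph{fundamental} vectors. These are the nonzero $\alpha\ge0$ with connected support and
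$(\alpha,e_i)\le0$ for all $i$.

We may assume that $Q$ is connected. Let $\pi:\Qt\to Q$ be the universal covering. Then $\Qt$
is a tree, and the covering group $\Gamma$ is a free group acting freely on it. We also write
$\pi$ for the map which sums a finitely supported vector over the fibres. A module $M$ over
$\Qt$ has a push-down $\pi_*M$ of dimension vector $\pi(\dimz M)$, with the same coefficient
quiver.

\begin{lem}[{\cite[Lemma 3.5]{Gab}}]\label{lem:cover}
If $M,M'$ are finite dimensional indecomposables over $\Qt$, then $\pi_*M$ is indecomposable,
and $\pi_*M\cong\pi_*M'$ only if $M'$ is isomorphic to a $\Gamma$-translate of $M$.
\end{lem}

\begin{defn}
A \emph{real lift} of a positive imaginary root $\alpha$ is a real root $\beta$ of $\Qt$ with
$\pi\beta=\alpha$ (so $\beta$ is positive). We call $\alpha$ \emph{doubly liftable} if it has
two real lifts in different $\Gamma$-orbits.
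\end{defn}

We identify a vertex of $\Qt$ with its simple root, and a subtree with the sum of its
vertices. Adding a leaf is a reflection, so finite subtrees are real roots.

\begin{lem}\label{lem:lifts}
Let $\alpha$ be a positive imaginary root.
\begin{enumerate}
\item[i)] If two different real lifts of $\alpha$ agree over some vertex of the support of
$\alpha$, then $\alpha$ is doubly liftable.
\item[ii)] If $\alpha$ has a real lift $\beta$ with $(\beta,b)=1$ and $(\beta,b')=-1$ for two
vertices $b,b'$ in the same fibre, then $\alpha$ is doubly liftable.
\item[iii)] If $\alpha$ is doubly liftable as a root of its support, then all its
$W$-conjugates are doubly liftable as roots of $Q$.
\end{enumerate}
\end{lem}

\begin{proof}
i) Only the identity of $\Gamma$ stabilizes a nonempty finite set of vertices.

ii) The support of $\alpha$ has at least two vertices, so i) applies to $\beta$ and
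$s_bs_{b'}\beta=\beta-b+b'$.

iii) A component of the preimage of the support is the universal covering of the support,
and its stabilizer in $\Gamma$ is the covering group. So $\alpha$ is doubly liftable for $Q$.
The reflections at the vertices over $i$ commute. Their product preserves real roots,
commutes with $\Gamma$ and is carried to $s_i$ by $\pi$.
\end{proof}

Finally let $E$ be a connected Dynkin quiver, with Weyl group $W_E$ and fundamental weights
$\omega_u$. For a weight $\nu$, let $\nu^+$ be its dominant conjugate and $\Pi(\nu)$ the set
of weights of the simple Lie algebra module with highest weight $\nu^+$. We write
$\mu\le\nu$ if $\nu-\mu$ is a sum of simple roots. A nonzero weight is \emph{minuscule} if
its values on roots lie in $\{0,\pm1\}$. The next facts are standard (see \cite{Hum}).

\begin{lem}\label{lem:weights}
\begin{enumerate}
\item[i)] $\Pi(\nu)$ consists of the conjugates of the dominant weights $\mu\le\nu^+$, and it
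lies in the convex hull of $W_E\nu$.
\item[ii)] If $\mu$ is dominant and $\mu\le\sum_j\nu_j^+$, then $\mu\in\sum_j\Pi(\nu_j)$.
\item[iii)] $\Pi(\nu)=W_E\nu$ if $\nu$ is zero or minuscule, and $\Pi(\nu)=W_E\nu\cup\{0\}$
if $\nu$ is a root.
\end{enumerate}
\end{lem}

\section{A Schofield type sequence. Tree bases}\label{sec:sequence}

For modules $M,N$ the map
\[
d:\bigoplus_{i}\Hom_k(M_i,N_i)\to\bigoplus_{a}\Hom_k(M_{t(a)},N_{h(a)}),\qquad
df=(f_{h(a)}M_a-N_af_{t(a)})_a
\]
has kernel $\Hom(M,N)$ and cokernel $\Ext^1(M,N)$. Let $H(N,M)$ be the space of families
$y=(y_a:N_{h(a)}\to M_{t(a)})_a$ which annihilate the image of $d$ under the trace pairing.
Thus $H(N,M)=\Ext^1(M,N)^*$. Such families can be composed on either side with
homomorphisms, and this is dual to the functoriality of $\Ext^1$.

Denote by $K(M)$ the largest submodule of $M$ on which all $y\in H(M,M)$ vanish.

\begin{prop}\label{prop:sequence}
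Let $K=K(M)$ and let $\xi$ be the class of the sequence
$0\to K\to M\xrightarrow{p}N\to0$, where $N=M/K$. Then:
\begin{enumerate}
\item[i)] $\Ext^1(K,K)=0$;
\item[ii)] $\Ext^1(N,K)=\End(K)\,\xi+\xi\End(N)$;
\item[iii)] $H(N,N)$ is spanned by the composites $fy$ with $y\in H(N,M)$, $f\in\Hom(M,N)$.
\end{enumerate}
\end{prop}

\begin{proof}
By the definition of $K$, composition with $p$ is a bijection $H(N,M)\to H(M,M)$, and no
nonzero submodule of $N$ is killed by all of $H(N,M)$. If $f\in\Hom(M,N)$, then $yf$ vanishes
on $K$ for all $y\in H(N,M)$, so $f(K)=0$. Hence $\Hom(M,N)=\End(N)\,p$.

Dualizing the bijection, we see that $\Ext^1(M,M)\to\Ext^1(M,N)$ is injective. So the
connecting map $\Hom(M,N)\to\Ext^1(M,K)$ is onto, that is
\begin{equation}\label{eq:ext}
\Ext^1(M,K)=\xi\Hom(M,N)=\xi\End(N)\,p.
\end{equation}
Now i) and ii) follow from the exact sequence
\[
\End(K)\to\Ext^1(N,K)\to\Ext^1(M,K)\to\Ext^1(K,K)\to0.
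\]
For iii), let $\eta\in\Ext^1(N,N)$ be annihilated by all the $fy$. This means that $\eta f=0$
for all $f\in\Hom(M,N)$. From $\eta p=0$ we get $\eta=g\xi$ with $g\in\Hom(K,N)$. By
\eqref{eq:ext}, $g$ induces the zero map $\Ext^1(M,K)\to\Ext^1(M,N)$. Dually $yg=0$ for all
$y\in H(N,M)$. Hence $g(K)=0$ and $\eta=0$.
\end{proof}

We call $M$ \emph{$H$-nilpotent} if the maps $M_a$ and $y_a$, for $a\in Q_1$ and
$y\in H(M,M)$, generate a nilpotent algebra of operators on $\bigoplus_iM_i$. The next lemma
says that such a module is an iterated generic extension in the sense of Reineke \cite{Rei}.

\begin{lem}\label{lem:dense}
Let $M$ be $H$-nilpotent. Then there is a chain of $Q_0$-graded subspaces of $M$ with the
following property. In the vector space $V$ of all representations preserving the chain,
those isomorphic to $M$ form a nonempty open set.
\end{lem}

\begin{proof}
Use induction on the dimension and let $M\neq0$. Some nonzero vector is killed by all $M_a$
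and $y_a$, so $K=K(M)\neq0$.

The module $N=M/K$ is again $H$-nilpotent. Indeed, take a word in the generators for $N$ with
$r+1$ letters from $H(N,N)$, and expand these letters by Proposition \ref{prop:sequence} iii).
Homomorphisms commute with arrows, and $yf'\in H(M,M)$ for $y\in H(N,M)$, $f'\in\Hom(M,N)$.
So each term factors through a word for $M$ with $r$ letters from $H(M,M)$, and vanishes for
large $r$. As $Q$ is acyclic, all long words vanish.

Take the chain formed by $K$ and the preimage of the chain for $N$. A point of $V$ consists
of a representation $K'$ on the space $K$, a representation $N'$ preserving the chain for
$N$, and a cocycle. By Proposition \ref{prop:sequence} i) and induction, the pairs with
$K'\cong K$ and $N'\cong N$ are dense. By ii), the orbit of $\xi$ under
$\Aut(K)\times\Aut(N)$ is dense in $\Ext^1(N,K)$. So the orbit of $M$ meets $V$ in a dense
set, which is open because it is locally closed.
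\end{proof}

The following argument combines Belitskii's reduction of matrices one entry at a time (see
\cite{Ser}) with the completeness of flag varieties.

\begin{prop}\label{prop:tree}
An indecomposable $H$-nilpotent module $M$ is a tree module.
\end{prop}

\begin{proof}
Let $V$ be as in Lemma \ref{lem:dense} and $\Omega\subseteq V$ the open set of
representations isomorphic to $M$. Choose bases adapted to the chain. Let $B=T\ltimes U$ be
the upper triangular subgroup of $G=\prod_i\mathrm{GL}(M_i)$, with $T$ diagonal and $U$
unipotent. The space $V$ is $B$-stable and spanned by matrix units. We can number them
$v_1,\dots,v_m$ so that each $V_j=\langle v_{j+1},\dots,v_m\rangle$ is $B$-stable.

We construct points $c_j\in V/V_j$ with coordinates in $\{0,1\}$ such that:
\begin{enumerate}
\item[a)] the nonzero coordinates of $c_j$ are the arrows of a forest on the basis vectors;
\item[b)] the stabilizer $B_j$ of $c_j$ equals $T_jU_j$, where $T_j=B_j\cap T$ and
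$U_j=B_j\cap U$;
\item[c)] $\Omega_j=\{x\in\Omega\mid x+V_j\in Bc_j\}$ is nonempty and closed in $\Omega$.
\end{enumerate}
Start with $c_0=0$. Given $c_j$, let $L$ be the line over $c_j$ in $V/V_{j+1}$, with the
coefficient $z$ of $v_{j+1}$ as coordinate. The image of $\Omega$ in $V/V_{j+1}$ is open and
$B$-stable, so by c) it meets $L$ in a cofinite $B_j$-stable set $L^\circ$. The group $U_j$
acts on $L$ by translations. The group $T_j$ multiplies $z$ by a character $\chi$, which is
nontrivial exactly when $v_{j+1}$ joins two different components of the forest. We choose
$c_{j+1}\in L$ as follows.

If $U_j$ acts nontrivially, it acts transitively. Take $z=0$; then $\Omega_{j+1}=\Omega_j$.

Suppose now that $U_j$ acts trivially. The preimage of $Bc_j$ in $V/V_{j+1}$ is then the line
bundle $B\times^{B_j}L$. If $0\in L^\circ$, take $z=0$. Then $Bc_{j+1}$ is the zero section,
so $\Omega_{j+1}$ is nonempty and closed in $\Omega_j$. If $0\notin L^\circ$ and $\chi\neq1$,
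take $z=1$; then $\Omega_{j+1}=\Omega_j$. In all three cases a) and b) persist.

The remaining case $\chi=1$ cannot occur. Here $B_j$ acts trivially on $L$, so $z$ gives a
$B$-invariant regular function on $\Omega_j$ whose set of values is $L^\circ$. It induces a
regular function with the same values on $\{gB\mid g^{-1}M\in\Omega_j\}$. By c) this is a
closed subvariety of $G/B$, so the function takes finitely many values, a contradiction.

At the end $c_m\in\Omega$. Its coefficient quiver is a forest, and it is connected since $M$
is indecomposable.
\end{proof}

For real roots we use Crawley-Boevey's lifting of modules to deformed preprojective algebras
\cite{CB}.

\begin{prop}\label{prop:real}
An indecomposable module $M$ whose dimension vector $\beta$ is a real root is $H$-nilpotent,
and hence a tree module.
\end{prop}

\begin{proof}
Since $\beta$ is indivisible, there is a rational vector $\lambda$ with
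$\lambda\cdot\beta=0$ and $\lambda\cdot\gamma\neq0$ for all dimension vectors
$0<\gamma<\beta$. Consider the linear equations
\begin{equation}\label{eq:moment}
\sum_{h(a)=i}M_ay_a-\sum_{t(a)=i}y_aM_a=\lambda_i\,\mathrm{id}_{M_i}\qquad(i\in Q_0).
\end{equation}
The left side is the transpose of $d$. The right side annihilates $\End(M)$, since every
endomorphism is a scalar plus a nilpotent map. So there is a solution $y^0$, and the set of
all solutions is $y^0+H(M,M)$.

Taking traces in \eqref{eq:moment} shows that no proper nonzero submodule is stable under
$y^0$. Hence the map $\End(M)\to H(M,M)$, $\varphi\mapsto\varphi y^0-y^0\varphi$, has the
scalars as kernel. It is onto, because $\dim\End(M)-\dim H(M,M)=\langle\beta,\beta\rangle=1$.
The corresponding map for $rM$ is then onto as well. So $\Aut(rM)$ has a dense orbit on the
set $y^0\otimes1+H(rM,rM)$ of solutions for $rM$, and the trace of any word in the arrows and
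the $y_a$ is constant on this set.

Let $y\in H(rM,rM)$. Evaluate at $y^0\otimes1+sy$ and take the top coefficient in $s$. It
follows that every word in the arrows and the $y_a$ which contains some $y_a$ has trace zero.
The same holds for its powers, so such a word is nilpotent.

Now consider a word $w$ on $M$ whose letters other than arrows are, in order,
$y^{(1)}_{a_1},\dots,y^{(r)}_{a_r}$, with $y^{(l)}\in H(M,M)$ and $r\ge1$. Put
$y=\sum_ly^{(l)}\otimes E_{l,l+1}$, where the indices of the matrix units are read modulo
$r$. The corresponding word in $y$ is block diagonal with first block $w$, so $w$ is
nilpotent. Words in the arrows alone are nilpotent too. By Levitzki's theorem (see
\cite{RR}), a semigroup of nilpotent matrices can be put in strictly triangular form.
\end{proof}

Applying this to finite subtrees of $\Qt$ and using Lemma \ref{lem:cover}, we obtain:

\begin{cor}\label{cor:criterion}
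Positive real roots and doubly liftable imaginary roots have the tree property.
\end{cor}

\section{Real lifts of imaginary roots}\label{sec:lifts}

In this section $Q$ has no full subquiver of type $\D_m$ or $\E_m$, and $\alpha$ is a
fundamental vector with support $Q$. Every full subquiver which is a tree is then Dynkin. In
particular $Q$ is not a tree, and $\Qt$ is infinite.

Up to $\Gamma$, a finite subtree of $\Qt$ is the same as a finite tree mapping to $Q$ such
that the edges at each vertex lie over different arrows. This allows the following operation
on a subtree $\Theta$. Let $\Sigma,\Sigma'$ be disjoint subtrees of $\Theta$ which are
$\Gamma$-translates of each other and embed in $Q$. Suppose that two arrows of $Q$ are used
by edges of $\Theta$ leaving $\Sigma$, but not by edges leaving $\Sigma'$. At most one of the
two branches behind these edges contains $\Sigma'$. So we can cut off the other one and
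attach it to $\Sigma'$, without changing $\pi\Theta$. We call this \emph{moving a branch}.

Fix a subtree $\Theta$ with $\pi\Theta\le\alpha$ having as many vertices as possible, and put
\[
J=\{i\in Q_0\mid(\pi\Theta)_i<\alpha_i\}.
\]

\begin{lem}\label{lem:thin}
If $J=\emptyset$, then $\alpha$ is doubly liftable.
\end{lem}

\begin{proof}
Let $b$ be a leaf of $\Theta$, lying over $i$. Then $(\Theta,b)=1$. The numbers
$(\Theta,b')$ for $b'$ over $i$ add up to $(\alpha,e_i)\le0$, so one of them is negative. If
it equals $-1$, apply Lemma \ref{lem:lifts} ii). Otherwise $b'$ is a vertex of $\Theta$ of
valency at least $4$, and moving a branch from $b'$ to $b$ gives a real lift with fewer
leaves.
\end{proof}

The set $J$ need not be empty. For the quiver $1\to2\rightrightarrows3$ and $\alpha=(4,8,6)$,
a subtree over $\alpha$ would need $17$ edges, but it can have at most $4+6+6$.

By maximality, every vertex over $J$ which is adjacent to $\Theta$ belongs to $\Theta$. Hence
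$J\neq Q_0$. Let $D$ be a connected component of the full subquiver on $J$. It has a
neighbour outside $J$, so $\Theta$ contains a whole component of $\pi^{-1}(D)$. This
component is finite, so $D$ is a tree and therefore Dynkin.

More generally, let $E$ be a full connected Dynkin subquiver which meets $J$ and has no
neighbour in $J\setminus E$. An \emph{$E$-sheet} is a component $\Sigma$ of $\pi^{-1}(E)$
which meets $\Theta$ or is adjacent to it. It is a copy of $E$. Define weights $\nu_\Sigma$
and $\mu$ of $E$ by
\[
(\nu_\Sigma,e_u)=-(\Theta,\tilde u),\qquad(\mu,e_u)=-(\alpha,e_u)\qquad(u\in E),
\]
where $\tilde u$ is the vertex of $\Sigma$ over $u$. Then $\mu$ is dominant and
$\mu=\sum_\Sigma\nu_\Sigma-(\alpha-\pi\Theta)|_E$. By Lemma \ref{lem:weights},
\begin{equation}\label{eq:mu}
\mu\in\sum_\Sigma\Pi(\nu_\Sigma)\qquad\text{and}\qquad\mu\neq\sum_\Sigma\nu_\Sigma^+.
\end{equation}

\begin{defn}
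A \emph{filling} of $E$ is a family of weights $\nu'_\Sigma\in W_E\nu_\Sigma$ with sum $\mu$.
\end{defn}

The reflections at the vertices of $\Sigma$ act on $\nu_\Sigma$ through $W_E$, and do not
change the weights of the other sheets. So a filling turns $\Theta$ into a real root $\beta$
which is unchanged outside $\pi^{-1}(E)$. As the Cartan matrix of $E$ is invertible,
$\pi\beta$ agrees with $\alpha$ on $E$. Different components of $J$ are not adjacent and can
be filled independently. By Lemma \ref{lem:lifts} i), if $J\neq\emptyset$, then $\alpha$ is
doubly liftable as soon as every component of $J$ has two fillings, or some $E\supseteq J$
has two fillings.

We will meet the following weights, which we call \emph{small}: zero, the minuscule weights,
the roots, and the conjugates under $W_E$ and diagram automorphisms of
\begin{align*}
\omega_1+\omega_3&=(2,1,1,0,0)&&\text{in type }\mathbb A_4,\\
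\omega_3+\omega_4=(1,1,1,0),\qquad\kappa=\omega_1+\omega_3+\omega_4&=(2,1,1,0)
&&\text{in type }\mathbb D_4.
\end{align*}
Here we use the usual coordinates $\varepsilon_i$, and $2$ is the central vertex of
$\mathbb D_4$. Apart from the conjugates of $\kappa$, small weights take values in
$\{0,\pm1,\pm2\}$ on roots.

\begin{lem}\label{lem:second}
Suppose that $E$ has at least two vertices and that all $\nu_\Sigma$ are small. If $E$ has a
filling, then it has two.
\end{lem}

\begin{proof}
By \eqref{eq:mu} some member of the filling is not dominant, whereas the sum is. So there are
members $x,y$ and a root $\eta$ with $(x,\eta)>0>(y,\eta)$. It is enough to write $x+y$ in a
second way as a sum of conjugates of $x$ and $y$. If $x$ and $y$ are conjugate, we
interchange them. So assume that they are not, and by symmetry that $y$ is not conjugate to
$\kappa$.

If $x$ is conjugate to $\kappa$, we may choose $\eta$ with $(x,\eta)=1$. Indeed, conjugate
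so that $x=\kappa$ and, as $s_2\kappa=\kappa$, so that $(y,e_2)\ge0$. Since $y$ is not
dominant, one of $e_1,e_3,e_4$ serves as $\eta$. By symmetry we take
$\eta=e_1=\varepsilon_1-\varepsilon_2$.

If $(x,\eta)=-(y,\eta)$, reflect both weights in $\eta$. Otherwise, after possibly exchanging
$x,y$ and changing the sign of $\eta$, we have $(x,\eta)=1$ and $(y,\eta)=-2$. Then
$\eta=\eta'+\eta''$ for two roots with $(y,\eta')=(y,\eta'')=-1$. If $y$ is a root, any
splitting of $\eta$ will do. For $(2,1,1,0,0)$ split through a coordinate equal to $1$, and
for $(1,1,1,0)$ through the zero coordinate, with either sign. In type $\mathbb D_4$ there
are thus at least two splittings.

The values of $x$ on $\eta',\eta''$ are $1,0$ or $2,-1$ or $3,-2$. The last case forces
$x=\kappa$ and $\eta'=\varepsilon_1+\varepsilon_3$, so it can be avoided. In the first case
reflect both weights in $\eta'$. In the second case $x$ and $y$ project to the roots $\eta'$
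and $-\eta$ of the $\mathbb A_2$ plane spanned by $\eta',\eta''$. We interchange these
projections, using the Weyl group of the plane.
\end{proof}

Fix a component $D$ of $J$, with $t$ vertices and $s$ sheets. The $D$-sheets lie in $\Theta$.
We call the components of their complement in $\Theta$ \emph{pieces}, and the edges between
pieces and sheets \emph{legs}. A vertex of a piece has one leg for each arrow joining its
image to $D$. A piece is \emph{pendant} if it has only one leg. Let
$P\subseteq Q_0\setminus D$ be the set of vertices over which the legs of pendant pieces
start.

\begin{lem}\label{lem:pendant}
The full subquiver on $D\cup P$ is a tree.
\end{lem}

\begin{proof}
Each $v\in P$ is joined to $D$ by exactly one arrow. Suppose that an arrow $a$ joins
$v,v'\in P$, and let $b,b'$ be vertices over $v,v'$ in pendant pieces. The piece of $b$ has
no vertex over $v'$, since such a vertex would carry a second leg. Likewise the piece of $b'$
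has no vertex over $v$. So we can delete the leg at $b'$ and join $b'$ to $b$ by an edge over
$a$. A new vertex over $D$ can now be attached to $b'$, against the maximality of $\Theta$.
\end{proof}

\begin{prop}\label{prop:three}
Suppose that $t+|P|\le3$, or that no $D$-sheet has more than $4-t$ legs. Then, after moving
branches between $D$-sheets, $D$ has two fillings.
\end{prop}

\begin{proof}
Assume first that $t+|P|\le3$. A sheet has at most one leg over each arrow, so the pendant
pieces have at most $|P|s$ legs. If the other pieces have $d_1,d_2,\dots$ legs, then
$\sum(d_j-1)=s-1$ because $\Theta$ is a tree. Hence $\sum d_j\le2s-2$, and there are at most
$(5-t)s-2$ legs in all. By moving branches we arrange that the numbers of legs of any two
sheets differ by at most one.

So under either hypothesis every sheet has between $1$ and $5-t$ legs, and $t\le3$. Moreover,
if some sheet has $5-t$ legs, then at least two sheets have exactly $4-t$.

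A sheet with $k_u$ legs at the vertex $u$ has weight $\sum_uk_u\omega_u-\sum_ue_u$. Up to
symmetry the possible vectors $(k_u)$ are the following.
\[
\begin{array}{c|c|c|c}
D&\text{minuscule weight}&\text{weight zero}&\text{weight a root}\\\hline
\mathbb A_1&(1),\ (3)&(2)&(4)\\
\mathbb A_2&(1,0),\ (2,0),\ (2,1)&(1,1)&(3,0)\\
\mathbb A_3&(1,0,0),\ (0,1,0),\ (2,0,0),\ (1,1,0)&(1,0,1)&(0,2,0)
\end{array}
\]
If a root occurs, we may assume that at least two sheets have minuscule weight. For $t=1,3$
take two sheets with $4-t$ legs. For $t=2$ do the same, unless one of them has type $(1,1)$.
In that case move a branch to it from a sheet of type $(3,0)$, which gives the types $(2,1)$
and $(2,0)$.

Write $\mu$ as a sum according to \eqref{eq:mu}. By Lemma \ref{lem:weights} iii), a summand
outside its orbit is a zero standing in place of a root. In that case choose a minuscule
summand $y$ and a root $\eta$ with $(y,\eta)=1$, and replace the pair $0,y$ by $\eta,y-\eta$.
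Repeating this gives a filling.

For $t\ge2$, Lemma \ref{lem:second} gives a second one. For $t=1$ the filling is a family in
$\{0,\pm1,\pm2\}$ with nonnegative sum and a negative member. If $\pm2$ occurs, at least two
members are odd. So one of the subfamilies $(-1,1)$, $(-2,2)$, $(-2,1,1)$, $(-1,-1,2)$
occurs, and we change its signs.
\end{proof}

Moving branches between $D$-sheets does not affect the weights of the sheets of the other
components of $J$. So the components can be treated one after another.

\begin{prop}\label{prop:five}
If $Q$ has at most five vertices, then $\alpha$ is doubly liftable.
\end{prop}

\begin{proof}
Among the maximal subtrees choose $\Theta$ with the least sum of squared valencies. By moving
branches we see that two of its vertices in the same fibre have valencies differing by at
most one.

Since $Q$ is not a tree, Lemma \ref{lem:pendant} gives $t+|P|\le4$ for each component $D$ of
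$J$. In case of equality, $E=D\cup P$ has type $\mathbb A_4$ or $\mathbb D_4$, and $Q$ has one
more vertex $z$, incident with at least two arrows. If $z$ is not adjacent to $D$, a sheet
has at most $|P|=4-t$ legs. So Lemma \ref{lem:thin} and Proposition \ref{prop:three} apply
unless $t+|P|=4$ and $z$ is adjacent to $D$. Assume that we are in this case. Then $J=D$, and
we will fill $E$ instead of $D$.

\emph{Rearranging $\Theta$.} Every vertex of a piece now carries a leg, so the pendant pieces
are leaves of $\Theta$. Hence all vertices of $\Theta$ over $P$ have valency at most $2$.

By a \emph{$z$-neighbour} of an $E$-sheet we mean an adjacent vertex of $\Theta$ over $z$.
Exactly $s$ of the $E$-sheets meet $\Theta$. Their numbers of $z$-neighbours add up to
$s+\alpha_z-1$. We have $\alpha_z\le s$, since the legs over a fixed arrow between $z$ and $D$
end in different sheets. So if one of these $s$ sheets, $\Sigma$, has at least three
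$z$-neighbours, then another one, $\Sigma'$, has only one.

The $z$-neighbours of $\Sigma$ are reached through different legs of its $D$-sheet. Two of
these legs lie over arrows for which the branch at $\Sigma'$ is empty or a single leaf over
$P$. For one of the two, the branch at $\Sigma$ does not contain $\Sigma'$, and we interchange
it with the branch at $\Sigma'$. Repeating this, we arrange that every $E$-sheet has one or
two $z$-neighbours. We call it \emph{single} or \emph{double} accordingly.

There are $\alpha_z-1$ double sheets. An arrow at $z$ attaches $\alpha_z$ different sheets, so
it attaches at least one single sheet. The two arrows attaching a double sheet are different.

\emph{The weights.} Adding a leaf is a reflection. So a single sheet attached at $u$ has
$\nu_\Sigma^+=\omega_u$. For a double sheet attached at $u$ and $u'$ we subtract from
$\omega_u+\omega_{u'}$ the simple roots on the path from $u$ to $u'$. Thus $\nu_\Sigma^+$ is
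the sum of the $\omega_v$ over the neighbours $v$ of this path in $E$. All these weights are
small, so by Lemma \ref{lem:second} it is enough to find one filling.

\emph{The filling.} Write $\mu$ as a sum according to \eqref{eq:mu}. We first remove the zeros
standing in place of roots, beginning with the single sheets. Pair such a zero with the
summand $y$ of another single sheet. If $y=0$, replace the pair by two opposite roots.
Otherwise replace it by $\eta,y-\eta$, where $\eta$ is a root with $(y,\eta)=1$.

Up to diagram automorphisms three kinds of double sheets remain whose summand $x$ can lie
outside its orbit. We correct $x$ using single sheets attached by the same arrows, whose
summands stay in their orbits.
\begin{enumerate}
\item[a)] Type $\mathbb A_4$, $u=u'=2$, $\nu^+_\Sigma=(2,1,1,0,0)$. Then $x$ is the indicator
vector of a $4$-element set $X$. A single sheet carries the indicator vector $y$ of a
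$2$-element set $Y$. Choose $i\in X\cap Y$ and $j\in X\setminus Y$. Replace $x,y$ by
$x+\eta,y-\eta$, where $\eta=\varepsilon_i-\varepsilon_j$.
\item[b)] Type $\mathbb D_4$, $u=1$, $u'=2$, $\nu^+_\Sigma=(1,1,1,0)$. Then
$x=\pm\varepsilon_i$, and a single sheet carries a root $y$. Choose $j,l\neq i$ with
$y_j\neq0$ and $y_l=0$. Replace $x,y$ by $x+\eta,y-\eta$, where
$\eta=y_j\varepsilon_j+\varepsilon_l$.
\item[c)] Type $\mathbb D_4$, $u=u'=2$, $\nu^+_\Sigma=\kappa$. Then $x$ is a vector of the
root lattice with Euclidean length $\|x\|\le2$, and two single sheets carry roots $y,y'$. Put
$\sigma=x+y+y'$. As $\|\sigma\|^2$ is an integer, $\|\sigma\|<2+2\sqrt2$. After conjugation
we may assume that $\sigma$ is dominant. Then $(\sigma,\kappa)\ge2\|\sigma\|$, because this
inequality holds for the fundamental weights. Hence
\[
\|\sigma-\kappa\|^2\le(\|\sigma\|-2)^2+2<10.
\]
So $\sigma-\kappa$ has squared length $0$, $2$, $4$, $6$ or $8$. Every such vector of the
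root lattice is a sum of two roots. Replace $x,y,y'$ by $\kappa$ and these roots.\qedhere
\end{enumerate}
\end{proof}

For larger Dynkin subquivers we find fillings up to a bounded error, and remove the error
along a cycle of $Q$.

\begin{lem}\label{lem:approx}
There is a constant $c_1$, depending only on $Q$, with the following property. There are a
real root $\beta$ of $\Qt$ with $|\pi\beta-\alpha|\le c_1$ and a vertex $b$ with $\beta_b=1$,
such that $\beta$ vanishes on an infinite component of $\Qt\setminus\{b\}$.
\end{lem}

\begin{proof}
Since $\Theta$ is finite, some $b\in\Theta$ has an infinite branch which does not meet
$\Theta$. Let $D$ be a component of $J$. By \eqref{eq:mu}, $\mu$ lies in the sum of the convex
hulls of the orbits $W_D\nu_\Sigma$. By the Shapley--Folkman lemma (see \cite{Starr}), all but
at most $|D|$ of the summands can be taken in the orbits themselves. Replace the remaining
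summands by $\nu_\Sigma$, and do the same for the sheet containing $b$, if there is one. The
weights $\nu_\Sigma$ are bounded in terms of $Q$, so the sum changes by a bounded amount.
Doing this for all $D$ gives the required root, with support in $\Theta$.
\end{proof}

\begin{prop}\label{prop:multiples}
For all large $r$ the root $r\alpha$ is doubly liftable.
\end{prop}

\begin{proof}
If $Q$ has type $\A_m$, a path in $\Qt$ lifts $r\alpha$ and Lemma \ref{lem:thin} applies.
Otherwise $Q$ is not Euclidean, so $I=\{i\mid(\alpha,e_i)=0\}$ is a proper subset of $Q_0$.
The restriction of $\alpha$ to a component of $I$ pairs nonnegatively with the simple roots of
that component, and positively with one of them. So the components of $I$ are Dynkin, and the
group $W_I$ is finite.

Fix a cycle in the underlying graph of $Q$, and let $\ell\subset\Qt$ be a doubly infinite
path covering it. The Weyl group of $\Qt$ acts on all integer functions on the vertices, and
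the differences $d_w=w\ell-\ell$ have finite support. They generate a group which is stable
under the Weyl group. It contains a simple root, namely any vertex $x\notin\ell$ adjacent to
$\ell$, so it contains all simple roots. Choose $w_1=s_x,w_2,\dots,w_q$ such that the vectors
$\pi d_{w_j}$ generate $\mathbb ZQ_0$.

\emph{An adjustable root.} Write each $w_j$ as a product of simple reflections. A \emph{site}
of type $j$ is a translate along $\ell$ of the set of vertices used for $w_j$. We \emph{switch
it on} by applying the corresponding translate of $w_j$. In this proof a \emph{sheet} is a
component of $\pi^{-1}(I)$. It is \emph{near} a site if it meets the site or is adjacent to it.

Arrange sites periodically along $\ell$, pairwise disjoint and non-adjacent, so that no sheet
is near two of them. Let each period contain two sites of each type, and switch on one of the
two. Distribute the sheets of nonzero weight periodically among the periods, giving a sheet
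near a site to the period of that site.

Keep $N|W_I|$ consecutive periods, and cut off $\ell$ at a fixed large distance beyond them.
In each period apply one element of $W_I$ to all its sheets, using every element of $W_I$ in
exactly $N$ periods. The result is a real root $\zeta$, which is a thin path near its two
ends. The sum of all $W_I$-translates of a weight is zero, so only the sheets at the two ends
contribute to $(\pi\zeta,e_i)$ for $i\in I$. These numbers are therefore bounded independently
of $N$.

In the $N$ periods where we used the identity, the sites can still be switched on and off
independently. This changes $\pi\zeta$ by any vector $\sum_jm_j\pi d_{w_j}$ with $|m_j|<N$,
while one of these periods stays untouched. Its two sites of type $1$ are vertices in one
fibre with pairings $1$ and $-1$.

\emph{The lift.} Let $\alpha'$ be the $W_I$-conjugate of $r\alpha-\pi\zeta$ satisfying
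$(\alpha',e_i)\le0$ for all $i\in I$. By the bound just obtained,
$|\alpha'-(r\alpha-\pi\zeta)|\le c_2$, with $c_2$ independent of $r$ and $N$. If $r$ is large
compared with $N$, then $\alpha'$ is fundamental with support $Q$. Let $\beta$ and $b$ be
given by Lemma \ref{lem:approx} for $\alpha'$.

Every vertex of $\Qt$ is within distance $|Q_0|$ of a translate of $\ell$. So the infinite
branch at $b$ contains a half of such a translate, starting at bounded distance from $b$.
Place a translate of $\zeta$ along this half, and join its nearer end to $b$ by a path of
length at most $c_3$, with $c_3$ depending only on $Q$. The sum of two real roots with pairing
$-1$ is a real root. So we obtain a real root whose image differs from $r\alpha$ by a vector
of norm at most $c_1+c_2+c_3$.

Fix $N$ so large that all such vectors can be cancelled by switching sites. For large $r$ we
get a real lift of $r\alpha$, and Lemma \ref{lem:lifts} ii) applies to it.
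\end{proof}

\section{Proof of the theorems}

\begin{proof}[Proof of Theorems \ref{thm:main} and \ref{thm:multiples}]
Real roots are covered by Corollary \ref{cor:criterion}.

Suppose first that $Q$ has type $\D_4$, with minimal imaginary root $\delta$. There is a
Kronecker pair $(Y,X)$, that is, an orthogonal exceptional pair with
$\dimz X+\dimz Y=\delta$ and $\dim\Ext^1(Y,X)=2$. The modules filtered by $X$ and $Y$ form a
category equivalent to that of Kronecker modules (see \cite{SS}). As in \cite{R1,W2}, choose
tree bases of $X$ and $Y$, and a basis of $\Ext^1(Y,X)$ represented by matrix units. The two
Kronecker string modules of dimension $(r,r)$ then give two indecomposable tree modules of
dimension $r\delta$.

In all other cases of the two theorems, $Q$ has no full subquiver of type $\D_m$ or $\E_m$.
By Corollary \ref{cor:criterion} it is enough to show that the imaginary roots in question
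are doubly liftable. The hypotheses pass to full subquivers, so by Lemma \ref{lem:lifts} iii)
we may assume that $\alpha$ is fundamental with support $Q$.

Theorem \ref{thm:main} i) now follows from Proposition \ref{prop:five}, and Theorem
\ref{thm:multiples} from Proposition \ref{prop:multiples}. In Theorem \ref{thm:main} ii), a
full subquiver which is a tree has at most three vertices. So Lemma \ref{lem:pendant} gives
$t+|P|\le3$ for every component of $J$, and we conclude by Lemma \ref{lem:thin} and
Proposition \ref{prop:three}.
\end{proof}

To summarize, for an imaginary root of a quiver as in Theorem \ref{thm:main}, not of type
$\D_4$, the tree modules are obtained as follows.
\begin{description}
\item[Step 1.] Reflect the root to a fundamental vector $\alpha$, and choose a maximal subtree
$\Theta$ of $\Qt$ with $\pi\Theta\le\alpha$.
\item[Step 2.] Turn $\Theta$ into two real lifts of $\alpha$, using Lemma \ref{lem:thin} or
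Propositions \ref{prop:three} and \ref{prop:five}.
\item[Step 3.] Undo the reflections of Step 1 in the covering, as in Lemma
\ref{lem:lifts} iii).
\item[Step 4.] Take tree bases of the two real root modules of $\Qt$, given by Propositions
\ref{prop:tree} and \ref{prop:real}, and push these modules down to $Q$.
\end{description}

\end{document}
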